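\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
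\DeclareMathOperator{\cyc}{cyc}

\begin{document}

\title{Polynomial-time algorithms for quantum gases in the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a deterministic classical algorithm that approximates, in fully polynomial time, the grand canonical partition function of a gas of bosons or fermions in $\R^d$. The pair potential is superstable, has finite range and may have a hard core. The algorithm works at any fugacity $z$ for which the partition function has no zeros near $[0,z]$. This yields unconditional algorithms for quantum hard spheres at small fugacity, for weakly repulsive bosons at fugacities approaching the condensation point of the ideal gas, and for a class of weakly interacting Fermi gases at arbitrary temperature and chemical potential. The main step computes the $j$-particle partition function in a region of volume $V$ to within $\eps$ in time $e^{O(j+V)}\eps^{-O(1)}$. It discretizes each Feynman--Kac path at its own resolution and sums over the resolutions in Fock space.
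\end{abstract}

\maketitle

\section{Introduction}

A gas of identical particles governed by the many-body Schr\"odinger operator is the standard model for helium, cold atoms and other quantum fluids. Its thermodynamics is determined by its partition function. In practice this model is studied by path integral Monte Carlo \cite{Cep}. For bosons the efficiency of that method rests on mixing times that are generally unknown. For fermions there is a further obstacle, the sign problem: the path integral has terms of both signs, and their sum is typically smaller than the sum of their absolute values by a factor exponential in the volume (see \cite{TW}).

For quantum systems on a lattice, classical algorithms with polynomial guarantees are known at high temperature \cite{MH} and for weakly interacting fermions \cite{Chen}. There are also deterministic algorithms for classical gases in the continuum \cite{FGKKP,JMR,YZ}. None of these results covers a system that is both quantum and continuous. As far as we know, no classical algorithm, deterministic or randomized, has been shown to approximate the partition function of such a gas in polynomial time, even for hard spheres at small fugacity.

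Here we give such an algorithm. It is deterministic, it treats bosons and fermions alike, and it needs only the absence of complex zeros between fugacity $0$ and the target fugacity. For the potentials we consider, the sign problem is therefore no obstruction to efficient computation before the first Yang--Lee transition. We verify the zero-freeness hypothesis in three regimes, one of which contains degenerate Fermi gases.

\subsection{The model}

A \emph{cube} is a set $c+[0,1)^d$ with $c\in\Z^d$, and we identify it with $c$. A \emph{region} $\Lambda$ is a finite set of cubes. We identify it with its union, so that $|\Lambda|$ is its volume. Cubes $c,c'$ are \emph{adjacent} if $\|c-c'\|_\infty\le1$, and connectedness of regions refers to this relation.

The gas is specified by an inverse temperature $\beta>0$, a number $q\ge1$ of spin states, an even pair potential $\phi:\R^d\to\R\cup\{+\infty\}$, and a choice of statistics. The $j$-particle Hamiltonian
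\[
H_j=-\sum_{i=1}^j\nabla_i^2+\sum_{i<k}\phi(x_i-x_k)
\]
has Dirichlet boundary conditions. It acts on the symmetric (bosons) or antisymmetric (fermions) subspace of $L^2(\Lambda;\C^q)^{\otimes j}$. The \emph{grand canonical partition function} at fugacity $z$ is
\[
Z_\Lambda(z)=1+\sum_{j\ge1}z^jZ_j(\Lambda),\qquad Z_j(\Lambda)=\Tr e^{-\beta H_j}.
\]

We work with the Feynman--Kac form of the trace. Let $p_t(x)=(4\pi\beta t)^{-d/2}e^{-|x|^2/4\beta t}$; Brownian motion always means the process with this transition density. Let $W_{x,y}$ be the measure on Brownian bridges from $x$ to $y$ in time $[0,1]$, normalized to have mass $p_1(x-y)$. Define a positive measure on pairs $(\pi,\omega)$, where $\pi\in S_j$ and $\omega=(\omega_1,\dots,\omega_j)$ is a tuple of paths, by
\[
\int f\,d\mu_j^\Lambda=\frac1{j!}\sum_{\pi\in S_j}\int_{\Lambda^j}dx\int\prod_{i=1}^jW_{x_i,x_{\pi(i)}}(d\omega_i)\,f(\pi,\omega).
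\]
For any paths defined on $[0,1)$, put
\[
u(\gamma,\gamma')=\beta\int_0^1\phi(\gamma(t)-\gamma'(t))\,dt,\qquad
F^\Lambda(\omega)=\prod_i\one\{\omega_i\subset\Lambda\}\exp\Big(-\sum_{i<k}u(\omega_i,\omega_k)\Big).
\]
Let $\chi(\pi)=q^{\cyc(\pi)}$ for bosons and $\chi(\pi)=\sgn(\pi)q^{\cyc(\pi)}$ for fermions, where $\cyc$ counts cycles. Then
\begin{equation}\label{eq:FK}
Z_j(\Lambda)=\int\chi F^\Lambda\,d\mu_j^\Lambda .
\end{equation}
See \cite{Gin,PU} for this formula, which we take as the definition of $Z_j(\Lambda)$.

\subsection{Main results}

We make one assumption on the potential and one on the zeros. Write $\osc_\delta v(x)$ for the supremum minus the infimum of $v$ on the open ball of radius $\delta$ about $x$. The unit of length is chosen so that the range of the potential is at most $1$.

\begin{assumption}\label{as:pot}
There are $r\in[0,1]$ and a bounded, even Borel function $v$, vanishing for $|x|\ge1$, such that $\phi(x)=+\infty$ for $|x|<r$ and $\phi(x)=v(x)$ otherwise. We have $\int\osc_\delta v(x)\,dx=O(\delta)$ for $\delta\in(0,1]$. Finally, $\phi$ is \emph{superstable}: for some $a>0$ and $B\ge0$, every finite configuration satisfies
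\begin{equation}\label{eq:ss}
\sum_{1\le i<k\le j}\phi(x_i-x_k)\ge a\sum_{c\in\Z^d}n_c^2-Bj,
\end{equation}
where $n_c$ is the number of points in the cube $c$.
\end{assumption}

The condition on $v$ holds if $v$ is Lipschitz apart from jumps across finitely many spheres. Superstability is automatic if $r>0$. It also holds if $\phi$ is nonnegative and bounded below by a positive constant near the origin. Examples include hard spheres, square wells, soft spheres, and truncated Lennard-Jones potentials with a hard core.

\begin{assumption}\label{as:zero}
A family $\mathcal L$ of regions satisfies this assumption at $z_0>0$ if there is $\delta_0>0$ such that $Z_\Lambda(z)\ne0$ for all $\Lambda\in\mathcal L$ and all $z\in\C$ within distance $\delta_0$ of $[0,z_0]$.
\end{assumption}

\noindent\textbf{Conventions.} The input is a region $\Lambda$, given as a list of cubes, and an accuracy $\eps\in(0,1/2)$. All other parameters are fixed. Implicit constants, and the constant $C$, which may change from line to line, can depend on them. Running times count arithmetic operations and comparisons of real numbers, and evaluations of $\exp$, $\log$ and $\phi$. An \emph{$\eps$-approximation} to $Z>0$ is a number $\hat Z$ with $|\log\hat Z-\log Z|\le\eps$.

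\begin{theorem}\label{th:main}
Let $\phi$ satisfy Assumption \ref{as:pot} and let $\mathcal L$ satisfy Assumption \ref{as:zero} at $z_0$. For either statistics, a deterministic algorithm computes an $\eps$-approximation to $Z_\Lambda(z_0)$, for any $\Lambda\in\mathcal L$, in time $(|\Lambda|/\eps)^{O(1)}$.

If $\mathcal L$ contains the boxes $\Lambda_n=[0,n)^d$, then the pressure $\lim_n(\beta n^d)^{-1}\log Z_{\Lambda_n}(z_0)$ can be computed to within $\eps$ in time $\eps^{-O(1)}$.
\end{theorem}

We call an algorithm as in the first part an \emph{FPTAS}. The following three corollaries are unconditional and hold for arbitrary regions. The first includes quantum hard spheres at any temperature.

\begin{corollary}\label{cor:small}
Let $\phi$ satisfy Assumption \ref{as:pot}. For every $\beta>0$ there is $z_*>0$ such that, for either statistics and every $z_0\in(0,z_*)$, there is an FPTAS for $Z_\Lambda(z_0)$.
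\end{corollary}

For bounded repulsive potentials, a convergence criterion of Poghosyan and Ueltschi \cite{PU} gives an explicit range. Here $\zeta$ is the Riemann zeta function.

\begin{corollary}\label{cor:bose}
Let $d\ge3$, and let $\phi\ge0$ be bounded and satisfy Assumption \ref{as:pot}. For spinless bosons or fermions, there is an FPTAS for $Z_\Lambda(z_0)$ whenever
\begin{equation}\label{eq:PU}
0<z_0<\exp\Big(-\frac{\beta\,\zeta(d/2)\,\|\phi\|_{L^1}}{(4\pi\beta)^{d/2}}\Big).
\end{equation}
\end{corollary}

At weak coupling or low temperature this bound tends to $1$, the fugacity at which the ideal Bose gas condenses. For fermions the degenerate regime is $z_0>1$, where the fugacity series diverges even without interaction. Our third corollary reaches it.

\begin{corollary}\label{cor:fermi}
Let $\psi\ge0$ be a nonzero even Lipschitz function supported in $\{|x|\le1/2\}$. For all $\beta>0$ and $z_0>0$ there is $g_0>0$ such that, for each $g\in(0,g_0]$, there is an FPTAS for the partition function $Z_\Lambda(z_0)$ of fermions with potential $\phi=g\,\psi*\psi$.
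\end{corollary}

\subsection{Background and earlier work}

The link between phase transitions and complex zeros is due to Yang and Lee \cite{YL}. Ginibre \cite{Gin} proved that the fugacity expansion of a quantum gas converges for small $z$ by viewing the gas as a classical system of Brownian loops, and Poghosyan and Ueltschi \cite{PU} enlarged the domain of convergence. Brydges and Federbush \cite{BF} developed a cluster expansion for weakly coupled nonrelativistic fermions. These works establish analyticity and do not address running time.

Barvinok \cite{Bar} showed that zero-freeness reduces approximation of a partition function to computing logarithmically many Taylor coefficients of its logarithm. On graphs of bounded degree, Patel and Regts \cite{PR} compute these coefficients in polynomial time from small connected subgraphs, and Helmuth, Perkins and Regts \cite{HPR} do so for polymer models. These methods were brought to quantum spin systems in \cite{HMS,MH}; for recent randomized versions see \cite{SA,Mann}. Chen et al.\ \cite{Chen} give a randomized polynomial-time algorithm for weakly interacting lattice fermions at any fixed temperature. Replacing $\R^d$ by a lattice of spacing $h$ does not put our problem within reach of these results. The hopping amplitude grows like $h^{-2}$, the interaction involves $h^{-d}$ neighbors of each site, and a hard core is not a weak perturbation. Becker, Rouz\'e and Salzmann \cite{BRS} study \emph{quantum} algorithms for the free energy of trapped Coulomb gases in the continuum.

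The closest results concern classical gases. Jenssen, Michelen and Ravichandran \cite{JMR} combine Barvinok's method with numerical integration of the Mayer coefficients. For stable potentials of finite range they obtain, under zero-freeness, the running time $\exp(O(\log^3(|\Lambda|/\eps)))$. Yin and Zhang \cite{YZ} recently found an FPTAS for the hard-core model on graphs of unbounded degree. Together with the discretization of Friedrich et al.\ \cite{FGKKP}, it applies to classical hard spheres. Their general algorithm for spin systems takes time polynomial in the number of spin values. In a quantum gas a spin value is a whole path, and the number of discretized paths is exponential in the number of time steps.

\subsection{Outline of the method}

Barvinok's interpolation and a polymer expansion reduce Theorem \ref{th:main} to computing $Z_j(A)$ to inverse polynomial accuracy, where $j$ and $|A|$ are $O(\log(|\Lambda|/\eps))$. These reductions follow known lines and occupy Sections \ref{sec:small} and \ref{sec:main}. The difficulty is the remaining few-particle problem. A common mesh of inverse polynomial width gives $(|\Lambda|/\eps)^{\Theta(j)}$ configurations, which is not polynomial.

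We instead give the $i$th path its own level of resolution $m_i$, and write $Z_j(A)$ as a telescoping sum of mixed differences indexed by $(m_1,\dots,m_j)$. Our main estimate is that these differences decay exponentially in $\sum_im_i$, with a prefactor that is only exponential in $j+|A|$. We may thus impose $\sum_im_i=O(j+|A|+\log(1/\eps))$. Since the particles are indistinguishable, the truncated sum is a combination of traces on subspaces of Fock space of polynomial dimension. These traces are computed exactly, so signs cost nothing.

Truncating a sum of mixed differences by total level is Smolyak's sparse grid construction \cite{Smo}; see also \cite{GSZ,HNT}. Sparse grids have been applied to many-body Schr\"odinger equations through the mixed Sobolev regularity of wave functions \cite{Yse,MZ}. Our estimate is instead proved path by path. This lets us handle hard cores and avoid factors such as $j^j$, which would already make the running time superpolynomial. We have not tried to make the exponent small. We use the finite range of $\phi$ throughout, and the results do not cover Coulomb interactions.

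\section{Approximating few-particle partition functions}\label{sec:few}

This section proves the following statement, which involves no hypothesis on zeros.

\begin{prop}\label{pr:few}
Let $\phi$ satisfy Assumption \ref{as:pot}. Given a region $A$, an integer $j\ge1$ and $\eps\in(0,1/2)$, we can compute $Z_j(A)$ to within $\eps$ in deterministic time $e^{O(j+|A|)}\eps^{-O(1)}$.
\end{prop}

Fix $A$ and $j$, and write $\mu=\mu_j^A$ and $F=F^A$. Constants never depend on $A$ or $j$.

\begin{defn}
Let $m\ge0$ be an integer and $\tau=2^{-m}$.
\begin{enumerate}
\item Divide each cube into half-open \emph{cells of level $m$}, of side $8^{-m}$. Let $[x]_m$ be the center of the cell containing $x$.
\item For a path $\gamma$ on $[0,1]$ and $t\in[0,1)$, set
\[
\gamma^m(t)=\big[\gamma(\tau\lfloor t/\tau\rfloor)\big]_m,\qquad
\rho_m(\gamma)=\prod_{n=1}^{2^m}\frac{p_\tau\big([\gamma(n\tau)]_m-[\gamma((n-1)\tau)]_m\big)}{p_\tau\big(\gamma(n\tau)-\gamma((n-1)\tau)\big)} .
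\]
\item For $\mm=(m_1,\dots,m_j)\in\Z_{\ge0}^j$, write $|\mm|=\sum_im_i$ and set
\[
F_\mm(\omega)=F(\omega_1^{m_1},\dots,\omega_j^{m_j})\prod_i\rho_{m_i}(\omega_i),\qquad
\Delta_\mm=\sum_{\ee\in\{0,1\}^j}(-1)^{|\ee|}F_{\mm-\ee}.
\]
Terms with a negative index are zero.
\end{enumerate}
\end{defn}

The two lemmas below control the error and the cost respectively.

\begin{lemma}\label{lem:mixed}
For every $\mm$ we have $\int|\Delta_\mm|\,d\mu\le C^j\,2^{|A|}\,2^{-|\mm|/192}$. Moreover, $Z_j(A)=\sum_\mm\int\chi\Delta_\mm\,d\mu$.
\end{lemma}

\begin{lemma}\label{lem:fock}
For each $s\ge0$, the number $Y_s=\sum_{|\mm|=s}\int\chi F_\mm\,d\mu$ can be computed exactly in time $e^{O(j+|A|+s)}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{pr:few}]
We have $|\chi|\le q^j$ and $\sum_{|\mm|>L}2^{-|\mm|/192}\le C^j2^{-L/384}$. By Lemma \ref{lem:mixed}, we can choose $L=O(j+|A|+\log(1/\eps))$ so that the terms with $|\mm|>L$ contribute at most $\eps$ to $Z_j(A)$. Collecting the coefficient of each $F_\mm$ in the other terms gives
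\[
\sum_{|\mm|\le L}\int\chi\Delta_\mm\,d\mu=\sum_{s=0}^LY_s\sum_{n=0}^{L-s}(-1)^n\binom jn,
\]
which we evaluate by Lemma \ref{lem:fock}.
\end{proof}

\subsection{Summing over levels in Fock space}

\begin{proof}[Proof of Lemma \ref{lem:fock}]
A \emph{mode} $\alpha$ consists of a level $m\le s$, a cell $b\subset A$ of that level, and one of the $q$ spins. Let $x_\alpha$ be the center of $b$, and let $N=2^s$. We define matrices $P_1,\dots,P_N$ and $J$ indexed by modes $\alpha,\alpha'$, with cells $b,b'$. The entry $P_n(\alpha,\alpha')$ vanishes unless the two modes have the same spin and the same level $m$, in which case
\[
P_n(\alpha,\alpha')=\begin{cases}p_{2^{-m}}(x_{\alpha'}-x_\alpha)\vol(b')&\text{if $n/N$ is a multiple of $2^{-m}$},\\ \one\{\alpha=\alpha'\}&\text{otherwise.}\end{cases}
\]
The entry $J(\alpha,\alpha')$ is $\vol(b\cap b')/\vol(b)$ if the spins agree, and zero otherwise.

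On the space with a basis indexed by $j$-tuples of modes, let $U$ be the diagonal matrix with entries $\exp(-\frac\beta N\sum_{i<k}\phi(x_{\alpha_i}-x_{\alpha_k}))$. Let $Q$ be the projection onto tuples of total level $s$, and let $\Pi$ be the symmetrizer for bosons or the antisymmetrizer for fermions. We claim that
\begin{equation}\label{eq:trace}
Y_s=\Tr\big(\Pi\,Q\,UP_1^{\otimes j}\,UP_2^{\otimes j}\cdots UP_N^{\otimes j}\,J^{\otimes j}\big).
\end{equation}
Indeed, $F_\mm$ depends on $\omega_i$ only through its positions at multiples of $2^{-m_i}$. After multiplication by $\rho_{m_i}$, the density of these positions depends only on their cells. Integrating an intermediate position over its cell gives the volume factor in $P_n$. The point $x_{\pi(i)}$ lies in both the last cell $b$ of path $i$ and the first cell $b'$ of path $\pi(i)$. Integrating it gives $\vol(b\cap b')$, which is the volume factor in $P_N$ times the entry of $J$. The matrices $U$ supply the interaction, and summing over spins gives $q^{\cyc(\pi)}$. The average over $\pi$, with signs for fermions, produces $\Pi$. This proves \eqref{eq:trace}.

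Every factor in \eqref{eq:trace} commutes with $\Pi$, and every factor other than $J^{\otimes j}$ commutes with $Q$. We may therefore compress each factor to the range of $\Pi Q$. This space has an orthonormal basis indexed by multisets (for fermions, sets) of $j$ modes with total level $s$. There are $q|A|8^{dm}$ modes of level $m$. Give a mode of level $m$ the weight $y^m/2$, where $y=8^{-d}/2$, and sum the product of the weights over all multisets. This bounds the dimension by
\[
2^jy^{-s}\prod_{m\ge0}(1-y^m/2)^{-q|A|8^{dm}}\le2^jy^{-s}e^{2q|A|}.
\]
In this basis, an entry of a compressed tensor power is an explicit multiple of a $j\times j$ determinant or permanent. It can be computed in time $e^{O(j)}$, using Ryser's formula for permanents. Multiplying the $2N+1$ compressed matrices now takes time $e^{O(j+|A|+s)}$.
\end{proof}

\subsection{Three estimates on paths}

For a continuous path $\gamma$, let $S(\gamma)$ be the set of cubes within $\ell_\infty$ distance $2$ of a cube visited by $\gamma$, and let $\sigma(\gamma)=|S(\gamma)|$. The region $S(\gamma)$ is connected, so $\gamma$ has diameter at most $C\sigma(\gamma)$. The step path $\gamma^m$ visits only cubes that $\gamma$ visits. Rounding changes an increment by at most $\sqrt d\,8^{-m}$, so each of the $2^m$ factors of $\rho_m(\gamma)$ has logarithm at most $C\sigma(\gamma)4^{-m}$ in absolute value. Hence
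\begin{equation}\label{eq:rho}
|\log\rho_m(\gamma)|\le C2^{-m}\sigma(\gamma).
\end{equation}
We write $\sigma_i=\sigma(\omega_i)$ and $\bar\sigma=\sum_i\sigma_i$, and note that $\bar\sigma\ge j$.

Decompose $\mu=\frac1{j!}\sum_{\pi,\cc}\mu_{\pi,\cc}$ according to the permutation and the cubes $\cc=(c_1,\dots,c_j)$ containing $x_1,\dots,x_j$. Put $G(\pi,\cc)=\prod_ie^{-|c_i-c_{\pi(i)}|}\le1$.

The closed loops can be opened by looking at half of the time interval. A \emph{half} is one of $I=[0,\frac12)$ and $I=[\frac12,1)$. The \emph{anchor} of $\omega_i$ is $\omega_i(0)$ for the first half and $\omega_i(1)$ for the second, and $\omega_i^\circ$ denotes the restriction of $\omega_i$ to $I$ minus its anchor. Given $(\pi,\cc)$, let $\PP_I$ be the law under which the anchors are uniform in their cubes, the $\omega_i^\circ$ are Brownian motions (run backwards from time $1$ in the second half), and all of these are independent. Integrating out the other half of each bridge leaves a factor of at most $p_{1/2}(0)$. Thus
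\begin{equation}\label{eq:dom}
\int f\,d\mu_{\pi,\cc}\le C^j\,\E_If\qquad\text{for every $f\ge0$ depending only on the paths in $I$.}
\end{equation}

\begin{lemma}\label{lem:free}
For each $M>0$ there is $C_M$, depending only on $M$, $d$ and $\beta$, such that the following hold.
\begin{enumerate}
\item Brownian motion $\gamma$ on $[0,1]$, from any starting point, satisfies $\E e^{M\sigma(\gamma)}\le C_M$.
\item $\int e^{M\bar\sigma}\,d\mu_{\pi,\cc}\le C_M^j\,G(\pi,\cc)$.
\item $\frac1{j!}\sum_{\pi,\cc}G(\pi,\cc)^{1/2}\le C^j2^{|A|}$, and $\int e^{M\bar\sigma}\,d\mu\le C_M^j2^{|A|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Stop the motion each time it has moved distance $1$ from the previous stopping point, and let $n$ be the number of stops before time $1$. Then $\sigma(\gamma)\le C(1+n)$. The waiting times are independent copies of a positive random variable $T$, so $\PP(n\ge k)\le e^\lambda(\E e^{-\lambda T})^k$ for all $\lambda>0$. Taking $\lambda$ large proves (1).

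For a bridge, $\sigma$ is at most the sum of its values on the two closed halves. Apply H\"older's inequality to these two contributions and the constant function, and bound each half by (1) and the argument for \eqref{eq:dom}. This gives $\int e^{M\sigma}dW_{x,y}\le C_Mp_1(x-y)^{1/3}$, and (2) follows.

In $\sum_\cc G^{1/2}$, a cycle of $\pi$ of length $n$ contributes a factor of at most $|A|C^n$. Since $\frac1{j!}\sum_\pi|A|^{\cyc(\pi)}=\binom{|A|+j-1}{j}\le2^{|A|+j}$, we obtain the first bound in (3). The second follows from it and (2).
\end{proof}

Call $i$ and $k$ \emph{partners} if $S(\omega_i)\cap S(\omega_k)\ne\emptyset$, and let $N_i\ge1$ count the partners of $i$, including $i$ itself. Paths that are not partners do not interact, whatever their levels. Under $\mu$ all $j$ paths can gather in one place at a cost that is only exponential in $j$, so $\prod_iN_i$ can be of order $j^j$. The next lemma shows that superstability pays for this factor.

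\begin{lemma}\label{lem:crowd}
For all $\mm$ and $\omega$ we have $F_\mm(\omega)\prod_iN_i\le e^{C\bar\sigma}$.
\end{lemma}

\begin{proof}
Let $n_c^*$ be the number of $k$ with $c\in S(\omega_k)$, so that $\sum_cn_c^*=\bar\sigma$. Choose $c(i)\in S(\omega_i)$ to maximize $n^*_c$, and let $h_c$ be the number of $i$ with $c(i)=c$. Since $N_i\le\sigma_in^*_{c(i)}$ and $h\log(n/h)\le n$,
\[
\sum_i\log N_i\le\bar\sigma+\sum_ch_c\log n_c^*\le2\bar\sigma+\sum_ch_c\log h_c ,
\]
where the sums run over $c$ with $h_c>0$.

Fix $t\in[0,1)$. Let $c'(i)$ be the cube containing $\omega_i^{m_i}(t)$, and let $\nu_i$ be the number of $k$ with $c'(k)=c'(i)$. Let $h_{c,c'}$ count the indices $i$ with $c(i)=c$ and $c'(i)=c'$. The entropy of a probability distribution on $\Z^d$ is at most $C$ plus its mean $\ell_\infty$ distance from $c$, as one sees by comparing it with the distribution proportional to $e^{-\|c'-c\|_\infty}$. Apply this to $(h_{c,c'}/h_c)_{c'}$ for each $c$. As $\|c'(i)-c(i)\|_\infty\le\sigma_i$, we get
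\[
\sum_ch_c\log h_c\le\sum_{c,c'}h_{c,c'}\log h_{c,c'}+C\bar\sigma\le\sum_i\log\nu_i+C\bar\sigma\le a\beta\sum_i\nu_i+C\bar\sigma .
\]
The sum $\sum_i\nu_i$ is the sum of squared occupation numbers in \eqref{eq:ss}. Integrating over $t$ therefore gives $\sum_i\log N_i\le\sum_{i<k}u(\omega_i^{m_i},\omega_k^{m_k})+C\bar\sigma$. Together with \eqref{eq:rho}, this proves the lemma.
\end{proof}

We next describe when a small change of a path can have a large effect on $F$. Let $\mathcal C$ be the set of centers of the cubes outside $A$, and fix a half $I$ and a scale $\delta\in(0,1]$. We say that a path $\gamma$ \emph{grazes the wall} if
\[
\Big|\inf_{t\in I}\dist_\infty(\gamma(t),\mathcal C)-\tfrac12\Big|\le\delta .
\]
We say that $\gamma$ \emph{grazes} a path $\gamma'$ if
\[
r>0\ \text{ and }\ \Big|\inf_{t\in I}|\gamma(t)-\gamma'(t)|-r\Big|\le\delta,\qquad\text{or}\qquad\int_I\osc_\delta v(\gamma(t)-\gamma'(t))\,dt>\sqrt\delta .
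\]
All paths considered are right-continuous. Two paths are \emph{$\delta$-close} if their distance is less than $\delta$ at every time in $[0,1)$. The following is immediate from the definitions, since a right-continuous path that enters the open hard core spends positive time there.

\begin{fact}\label{fact:stable}
If $\gamma$ grazes the wall in neither half, then the paths $\delta$-close to $\gamma$ either all stay in $A$ or all leave $A$. If $\gamma$ grazes $\gamma'$ in neither half, then the integrals $\beta\int_0^1\phi(\tilde\gamma(t))\,dt$, over paths $\tilde\gamma$ that are $\delta$-close to $\gamma-\gamma'$, are either all infinite, or all finite and within $2\beta\sqrt\delta$ of one another.
\end{fact}

A random translation makes grazing unlikely, however irregular the paths are.

\begin{lemma}\label{lem:graze}
Fix paths $\gamma,\gamma'$ on $I$, and let $x$ be uniform in a cube. Then $x+\gamma$ grazes the wall with probability at most $C\delta$, and grazes $\gamma'$ with probability at most $C\sqrt\delta$. The constant does not depend on the paths.
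\end{lemma}

\begin{proof}
By Fubini's theorem and Assumption \ref{as:pot}, the integral in the definition has mean $O(\delta)$. It exceeds $\sqrt\delta$ with probability $O(\sqrt\delta)$. Each of the two remaining events has the form $|\dist(x,K)-r'|\le\delta$ for a set $K\subset\R^d$, a fixed norm and a fixed $r'>0$. We show that such an event has probability $O(\delta)$, uniformly in $K$.

We may assume that $\delta\le r'/4$ and that $K$ lies within distance $2r'$ of the cube. Let $K^s$ be the open $s$-neighborhood of $K$. We use Kneser's inequality \cite{Kne}, which says that $\vol(K^{\lambda s})\le\lambda^d\vol(K^s)$ for $\lambda\ge1$. For finite $K$ it holds because each Voronoi cell, with ties broken in a fixed order, is star-shaped about its site. The general case follows by monotone convergence along a countable dense subset. Our event implies $x\in K^{r'+2\delta}\setminus K^{r'-\delta}$, a set of volume at most
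\[
\Big(\Big(\frac{r'+2\delta}{r'-\delta}\Big)^d-1\Big)\vol(K^{r'-\delta})=O(\delta).\qedhere
\]
\end{proof}

\subsection{Bounding the mixed differences}

\begin{proof}[Proof of Lemma \ref{lem:mixed}]
Fix $\mm$ and put $\delta_i=2^{-m_i/3}$. The \emph{versions} of $\omega_k$ are $\omega_k^{m_k}$ and, if $m_k\ge1$, also $\omega_k^{m_k-1}$. Consider an index $i$ with $m_i\ge2$. Call it \emph{rough} in the half $I$ if
\[
\sup\big\{|\omega_i(s)-\omega_i(t)|:s,t\in I,\ |s-t|\le2^{1-m_i}\big\}+\sqrt d\,8^{1-m_i}\ge\delta_i .
\]
This event depends only on $\omega_i^\circ$. By the Gaussian tail of the Brownian maximum and a union bound over time intervals, it has $\PP_I$-probability at most $C\delta_i$. If $i$ is rough in neither half, both versions of $\omega_i$ are $\delta_i$-close to $\omega_i$.

Call $i$ \emph{bad} if in some half it is rough, or $\omega_i$ grazes the wall at scale $\delta_i$, or $\omega_i$ grazes a version of another path at scale $\delta_i$. Otherwise call $i$ \emph{good}. Indices with $m_i\le1$ are neither good nor bad. Good indices give cancellation in $\Delta_\mm$, and bad indices are improbable.

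\begin{claim}\label{cl:good}
Pointwise, $|\Delta_\mm|\le e^{C\bar\sigma}\prod_{i}N_i^{-1/2}\prod_{i\text{ good}}\delta_i^{1/4}$.
\end{claim}

\begin{proof}
Let $i$ be good, and switch from one version of $\omega_i$ to the other. By Fact \ref{fact:stable}, this changes neither the indicator of staying in $A$ nor the finiteness of the interaction with any version of any other path. Put $\eta_i=C_1\sqrt{\delta_i}$ with $C_1$ large. The switch changes each finite interaction by at most $\eta_i$, and by \eqref{eq:rho} it changes $\log\rho$ by at most $\sigma_i\eta_i$.

Let $\ell_i=N_i+\sigma_i$, and let $T$ be the set of good $i$ with $\ell_i\eta_i\le1/16$. Fix the coordinates of $\ee$ outside $T$, and regard $F_{\mm-\ee}$ as a function $f$ on $\{0,1\}^T$. Either $f$ vanishes identically, or
\[
f(\ee)=f(0)\exp\Big(\sum_{i\in T}\alpha_ie_i+\sum_{\{i,k\}\subset T}\alpha_{ik}e_ie_k\Big),
\]
where $|\alpha_i|\le\ell_i\eta_i$ and $|\alpha_{ik}|\le2\min(\eta_i,\eta_k)$, and $\alpha_{ik}=0$ unless $i$ and $k$ are distinct partners. This formula extends $f$ to $\C^T$. Let $R_i=(\ell_i\eta_i)^{-1/2}\ge4$. Since $|\alpha_{ik}|R_iR_k\le\eta_iR_i^2+\eta_kR_k^2$, the exponent is bounded on the polydisc $|e_i|\le R_i$ by
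\[
\sum_{i\in T}\ell_i\eta_iR_i+\sum_{i\in T}N_i\eta_iR_i^2\le2j .
\]
Up to sign, the alternating sum of $f$ over $\{0,1\}^T$ is the sum of the Taylor coefficients of those monomials that contain every variable. Cauchy's estimate bounds it by $e^{2j}f(0)\prod_{i\in T}(R_i-1)^{-1}$. For good $i\notin T$ we have $1\le4(\ell_i\eta_i)^{1/2}$. Summing over the coordinates outside $T$, we obtain
\[
|\Delta_\mm|\le C^j\max_\ee F_{\mm-\ee}\prod_{i\text{ good}}(\ell_i\eta_i)^{1/2}.
\]
The claim follows from $\ell_i\le2N_i\sigma_i$ and Lemma \ref{lem:crowd}.
\end{proof}

The events that different indices are bad are dependent, so we pass to a subset on which they decouple. For a set $D$ of indices with $m_i\ge2$, write $m(D)=\sum_{i\in D}m_i$. Let $\mathcal E_{D,I}$ be the event that, in the half $I$, each $i\in D$ is rough, or $\omega_i$ grazes the wall, or $\omega_i$ grazes a version of some $\omega_k$ with $k\notin D$. Grazing is again at scale $\delta_i$.

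\begin{claim}\label{cl:bad}
For each fixed $M$ and all $\pi,\cc,D,I$,
\[
\int e^{M\bar\sigma}\,\one_{\mathcal E_{D,I}}\prod_iN_i^{-1/2}\,d\mu_{\pi,\cc}\le C^j\,G(\pi,\cc)^{1/2}\,2^{-m(D)/12}.
\]
\end{claim}

\begin{proof}
Given $\cc$, the restriction to $I$ of any version of $\omega_k$ is determined by the restriction of $\omega_k$ to $I$. This includes level $0$, where the version stays at the center of $c_k$. For $i\in D$, let $y_i$ be the center of the cube containing the anchor of $\omega_i$. Let $\tilde N_i-1$ be the number of $k\notin D$ having a version $\gamma$ with
\[
\|y_i+\omega_i^\circ(t)-\gamma(t)\|_\infty<7/2\qquad\text{for some }t\in I.
\]
Every such $k$ is a partner of $i$, so $\tilde N_i\le N_i$. If $\omega_i$ grazes $\gamma$, the two paths come within distance less than $3$. Hence every $k\notin D$ with a version grazed by $\omega_i$ is counted.

Under $\PP_I$, condition on all the $\omega_k^\circ$ and on the anchors with index outside $D$. This determines the numbers $\tilde N_i$ and leaves the anchors with index in $D$ independent and uniform. By Lemma \ref{lem:graze}, the conditional probability of $\mathcal E_{D,I}$ is at most $\prod_{i\in D}(\one\{i\text{ rough in }I\}+C\tilde N_i\sqrt{\delta_i})$. The roughness events are independent, so
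\[
\E_I\Big[\one_{\mathcal E_{D,I}}\prod_{i\in D}\tilde N_i^{-1}\Big]\le\prod_{i\in D}C\sqrt{\delta_i}\le C^j2^{-m(D)/6}.
\]
Now apply the Cauchy--Schwarz inequality, using \eqref{eq:dom} for this factor and Lemma \ref{lem:free}(2) for $e^{2M\bar\sigma}$.
\end{proof}

We have $|\mm|\le j+m(\text{good})+m(\text{bad})$. If $m(\text{good})\ge(|\mm|-j)/2$, the last product in Claim \ref{cl:good} is at most $2^j2^{-|\mm|/24}$. Otherwise $m(\text{bad})\ge(|\mm|-j)/2$. In that case choose one reason why each bad index is bad. One of the halves, say $I$, accounts for at least half of $m(\text{bad})$. Mark each of the $j$ indices independently with probability $1/2$. Let $D$ consist of the marked bad indices whose reason lies in $I$ and does not involve another marked index. Each index with a reason in $I$ belongs to $D$ with probability at least $1/4$. So for some marking $m(D)\ge(|\mm|-j)/16$, and $\mathcal E_{D,I}$ holds by construction. In both cases,
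\[
|\Delta_\mm|\le e^{C\bar\sigma}\Big(2^{-|\mm|/24}+\sum_{\substack{D,\,I\\ m(D)\ge(|\mm|-j)/16}}\one_{\mathcal E_{D,I}}\prod_iN_i^{-1/2}\Big).
\]
The sum has at most $2^{j+1}$ terms. Claim \ref{cl:bad} and Lemma \ref{lem:free}(3) now give the first assertion of the lemma.

For the second, note that the sum of $\Delta_\mm$ over $\mm\in\{0,\dots,L\}^j$ is $F_{(L,\dots,L)}$. By \eqref{eq:dom}, Lemma \ref{lem:graze} and the Borel--Cantelli lemma, for $\mu$-almost every $\omega$ no $\omega_i$ grazes the wall or another $\omega_k$ at any sufficiently small dyadic scale. Since $\omega_i^L\to\omega_i$ uniformly, Fact \ref{fact:stable} and \eqref{eq:rho} give $F_{(L,\dots,L)}\to F$ almost everywhere. By Lemma \ref{lem:crowd} these functions are bounded by $e^{C\bar\sigma}$, which is integrable. Dominated convergence and the absolute summability just proved finish the argument.
\end{proof}

\section{Reducing to small regions}\label{sec:small}

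Write $\log Z_\Lambda(z)=\sum_{i\ge1}b_i(\Lambda)z^i$ near $z=0$. We now pass from few-particle partition functions to these coefficients.

\begin{prop}\label{pr:coef}
Given a region $\Lambda$, an integer $k\ge1$ and $\eta\in(0,1/2)$, we can compute $b_1(\Lambda),\dots,b_k(\Lambda)$ to within $\eta$ in deterministic time $e^{O(k)}(|\Lambda|/\eta)^{O(1)}$.
\end{prop}

At most $(3^de)^s$ connected regions of size $s$ contain a given cube, and they can be listed in time $e^{O(s)}$; see \cite{PR}. The next lemma shows that small connected regions suffice.

\begin{lemma}\label{lem:KP}
There is $z_*\in(0,1]$ such that the following holds for $|z|\le z_*$. For every region $\Lambda$ we have $Z_\Lambda(z)\ne0$ and $|\log Z_\Lambda(z)|\le|\Lambda|$. The functions
\[
\Psi_A(z)=\sum_{A'\subset A}(-1)^{|A\setminus A'|}\log Z_{A'}(z)
\]
vanish unless $A$ is connected, and $\sum_{A\ni c}|\Psi_A(z)|e^{|A|}\le1$ for every cube $c$.
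\end{lemma}

\begin{proof}
For a nonempty connected region $A$, let $w_A(z)$ be the part of $Z_A(z)$ coming from configurations in \eqref{eq:FK} that visit every cube of $A$. For any configuration, consider the connected components of the set of visited cubes. Each cycle of $\pi$ lies in one component, and paths in different components do not interact. Hence
\[
Z_\Lambda(z)=\sum_{\{A_1,\dots,A_n\}}\prod_iw_{A_i}(z),
\]
summed over sets of pairwise compatible connected regions in $\Lambda$. Here two regions are \emph{incompatible} if their union is connected.

A configuration that visits all of $A$ has $\bar\sigma\ge|A|$. By \eqref{eq:ss} and Lemma \ref{lem:free}(3),
\[
|w_A(z)|\le\sum_{j\ge1}(qe^{\beta B}C_M|z|)^j(2e^{-M})^{|A|}\le(2e^{-M})^{|A|}
\]
when $|z|\le z_*:=\min\{1,(2qe^{\beta B}C_M)^{-1}\}$. Choose $M$ so large that, for every $A$, the sum of $|w_{A'}(z)|e^{2|A'|}$ over the $A'$ incompatible with $A$ is at most $|A|$.

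This is the hypothesis of the Koteck\'y--Preiss theorem \cite{KP}, with both auxiliary functions equal to the size. A \emph{cluster} is a finite set of connected regions whose incompatibility graph is connected. The theorem states that $Z_\Lambda\ne0$ and that $\log Z_\Lambda$ is a sum of terms $\Phi^T(\Gamma)$, independent of $\Lambda$, over the clusters $\Gamma$ in $\Lambda$. It also states that the sum of $|\Phi^T(\Gamma)|\exp(\sum_{A'\in\Gamma}|A'|)$, over clusters with a member incompatible with $A$, is at most $|A|$. By M\"obius inversion, $\Psi_A$ is the sum of $\Phi^T(\Gamma)$ over clusters with union $A$. Applying the last bound to a single cube gives the estimate on $\Psi_A$, and summing it over the cubes of $\Lambda$ gives $|\log Z_\Lambda|\le|\Lambda|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:coef}]
We have $\log Z_\Lambda=\sum_{A\subset\Lambda}\Psi_A$. Put $s=\lceil\log(2|\Lambda|z_*^{-k}/\eta)\rceil$. By Lemma \ref{lem:KP} and Cauchy's estimate, the regions with $|A|>s$ contribute at most $|\Lambda|e^{-s}z_*^{-k}\le\eta/2$ to each of the first $k$ coefficients. The remaining part is a signed sum of at most $|\Lambda|e^{O(s)}$ functions $\log Z_{A'}$ with $|A'|\le s$. It is enough to compute the first $k$ coefficients of each to within $\eta'=\eta e^{-O(s)}/|\Lambda|$.

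Work with power series modulo $z^{k+1}$. The sum of the absolute values of the coefficients is a submultiplicative norm $\|\cdot\|$ on these. Lemma \ref{lem:KP} gives $\|1/Z_{A'}\|\le(k+1)z_*^{-k}e^s$. Use Proposition \ref{pr:few} to compute a polynomial $\tilde Z$ with constant term $1$ and
\[
\|\tilde Z-Z_{A'}\|\le\frac{\eta'z_*^ke^{-s}}{2(k+1)} .
\]
Then $\|\tilde Z/Z_{A'}-1\|\le\eta'/2$, and so $\|\log\tilde Z-\log Z_{A'}\|\le\eta'$. The series $\log\tilde Z$ is found from $\tilde Z$ in $O(k^2)$ operations. Each call to Proposition \ref{pr:few} takes time $e^{O(k+s)}$, which gives the stated bound.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

We use Barvinok's interpolation \cite{Bar} with approximate coefficients, as in \cite[Theorem 3.1]{JMR}.

\begin{proof}[Proof of Theorem \ref{th:main}]
For $j$ points in $\Lambda$ we have $\sum_cn_c^2\ge j^2/|\Lambda|$. By \eqref{eq:ss} and Lemma \ref{lem:free}(3), for every $\lambda>0$,
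\[
|Z_j(\Lambda)|\le C^j2^{|\Lambda|}e^{-a\beta j^2/|\Lambda|}\le C^j2^{|\Lambda|}e^{-\lambda j+\lambda^2|\Lambda|/4a\beta}.
\]
Thus $Z_\Lambda$ is entire, and $\log|Z_\Lambda(z)|\le C|\Lambda|$ for $|z|\le z_0+\delta_0$.

By \cite[Lemma 2.2.3]{Bar}, there are $R>1$ and a real polynomial $\Phi$, with $\Phi(0)=0$ and $\Phi(1)=z_0$, that maps the disc $|t|\le R$ into the $\delta_0$-neighborhood of $[0,z_0]$. Both depend only on $z_0$ and $\delta_0$. For $\Lambda\in\mathcal L$ the function $f(t)=\log Z_\Lambda(\Phi(t))=\sum_{n\ge1}f_nt^n$ is analytic in the open disc, and $\operatorname{Re}f\le C|\Lambda|$ there. Carath\'eodory's inequality gives $|f_n|\le2C|\Lambda|R^{-n}$. Therefore, for every $k$,
\begin{equation}\label{eq:interp}
\Big|\log Z_\Lambda(z_0)-\sum_{i=1}^k\kappa_{i,k}\,b_i(\Lambda)\Big|\le C|\Lambda|R^{-k},
\end{equation}
where $\kappa_{i,k}$ is the sum of the coefficients of $t,\dots,t^k$ in $\Phi(t)^i$. These numbers can be computed in time polynomial in $k$, and $\sum_{i\le k}|\kappa_{i,k}|\le C^k$. Choose $k=O(\log(|\Lambda|/\eps))$ so that the right side of \eqref{eq:interp} is at most $\eps/2$, and apply Proposition \ref{pr:coef} with $\eta=\eps C^{-k}/2$. This proves the first statement.

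For the pressure, write $\log Z_{\Lambda_n}=\sum_{c\in\Lambda_n}\sum_{c\in A\subset\Lambda_n}\Psi_A/|A|$ for $|z|\le z_*$. If $c$ is at distance $s$ from the complement of $\Lambda_n$, dropping the condition $A\subset\Lambda_n$ changes the inner sum by at most $e^{-s}$. The unrestricted sum does not depend on $c$. By Cauchy's estimate, $n^{-d}b_i(\Lambda_n)$ is thus within $Cz_*^{-i}/n$ of a number independent of $n$. Applying \eqref{eq:interp} to $\Lambda_n$ and $\Lambda_{n'}$, with $n'\ge n$, gives
\[
\big|n^{-d}\log Z_{\Lambda_n}(z_0)-(n')^{-d}\log Z_{\Lambda_{n'}}(z_0)\big|\le CR^{-k}+C^k/n .
\]
Taking $k$ to be a small multiple of $\log n$ shows that the limit exists and is approached at a polynomial rate. It remains to apply the first statement with $n=\eps^{-O(1)}$.
\end{proof}

\section{Zero-free regions}\label{sec:zero}

Corollary \ref{cor:small} follows from Theorem \ref{th:main} and Lemma \ref{lem:KP}. For Corollary \ref{cor:bose} we use \cite[Theorem 2.1 and Section 5.2]{PU}. There it is shown that, for $d\ge3$ and integrable $\phi\ge0$, the cluster expansion of $\log Z_\Lambda(z)$ converges absolutely when $|z|$ is at most the right side of \eqref{eq:PU}. Their criterion involves the loop measure only through its total variation, so it applies to complex $z$, and it does not depend on $\Lambda$. In particular, $Z_\Lambda$ has no zeros in that disc.

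The potential in Corollary \ref{cor:fermi} is Lipschitz, nonnegative and positive at the origin, so it satisfies Assumption \ref{as:pot}. The corollary then follows from the next proposition. Analyticity at weak coupling is a classical phenomenon \cite{BF}. We include a proof because we need complex fugacities and arbitrary regions.

\begin{prop}\label{pr:fermi}
In the setting of Corollary \ref{cor:fermi}, if $g$ is small enough then $Z_\Lambda(z)\ne0$ for all regions $\Lambda$ and all $z$ within distance $1/4$ of $[0,z_0]$.
\end{prop}

In this section constants do not depend on $g$ or $\Lambda$, and $\|\cdot\|_1$ is the trace norm. We switch on the interaction one cube at a time, as in Dobrushin's inductive method \cite{Dob}. At each step, zero-freeness under one-particle perturbations supplies the estimates for the next step, in the spirit of Asano's contractions \cite{Asa}. For a function $\Theta$ of a trace class operator, write $\partial_V\Theta(\Sigma)=\Theta(\Sigma+V)-\Theta(\Sigma)$.

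\begin{lemma}\label{lem:contract}
Let $K$ be a bounded operator on a Hilbert space, and let $V$ be a random trace class operator with $\|V\|_1$ bounded. Let $\Theta(\Sigma)=\E\det(1+K(V+\Sigma))$, where $\Sigma$ ranges over the trace class operators on a fixed closed subspace. Suppose that $\Theta(\Sigma)\ne0$ whenever $\|\Sigma\|\le1/\kappa$. Then any trace class operators $V_1,\dots,V_n$ on that subspace satisfy
\[
|\partial_{V_1}\cdots\partial_{V_n}\Theta(0)|\le|\Theta(0)|\prod_{i=1}^n\big(e^{\kappa\|V_i\|_1}-1\big).
\]
\end{lemma}

\begin{proof}
A determinant is affine in $f$, and in $h^*$, under the perturbation $fh^*$. It follows that $\Theta(\sum_{i\le m}t_if_ih_i^*)$ is multi-affine in $t_1,\dots,t_m$, and that its coefficient of $t_1\cdots t_m$ is multilinear and alternating in the $f_i$ and in the $h_i^*$.

Suppose first that both families are orthonormal, and set every $t_i$ equal to $t$. We get a polynomial of degree at most $m$ with no zero in $|t|\le1/\kappa$. Its coefficient of $t^m$ therefore has modulus at most $\kappa^m|\Theta(0)|$. By Gram--Schmidt, the same bound holds for the coefficient of $t_1\cdots t_m$ when the $f_i$ and $h_i$ are arbitrary unit vectors.

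Now suppose each $V_i$ has finite rank, with singular values $s_{i,1},s_{i,2},\dots$. Expand $\Theta$ in the rank-one terms of the singular value decompositions. The differences retain exactly the monomials that use at least one term from each $V_i$. Their total is at most $|\Theta(0)|\prod_i(\prod_l(1+\kappa s_{i,l})-1)$, which gives the bound. The general case follows by continuity in the trace norm.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:fermi}]
We begin with a Hubbard--Stratonovich transformation. Let $\xi$ be white noise on $[0,1]\times\R^d$. For a path $\gamma$ put $\theta(\gamma)=\sqrt{\beta g}\int\psi(\gamma(t)-y)\,\xi(dt,dy)$, taking a jointly measurable version in each half. Then
\[
\E\prod_{k=1}^je^{\mathrm i\theta(\omega_k)}=\exp\Big(-\sum_{i<k}u(\omega_i,\omega_k)-\frac{j\beta\phi(0)}2\Big).
\]
Let $U$ be the operator on $L^2(\Lambda;\C^q)$ with scalar kernel $\int\one\{\gamma\subset\Lambda\}e^{\mathrm i\theta(\gamma)}W_{x,y}(d\gamma)$. Cutting paths at time $1/2$ writes $U$ as a product of two Hilbert--Schmidt operators with norms bounded uniformly in $\xi$. The Fredholm expansion and \eqref{eq:FK} give
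\[
Z_\Lambda(z)=\E\det(1+z'U),\qquad z'=ze^{\beta\phi(0)/2}.
\]
Let $T$ be the same operator with $\theta=0$. It is the Dirichlet heat operator, so $0\le T\le1$. Take $g$ small enough that $e^{\beta\phi(0)/2}\le2$. Then $\operatorname{Re}z'\ge-1/2$, so $1+z'T$ is invertible, and $K=z'(1+z'T)^{-1}$ has norm at most $\kappa/2$, where $\kappa=8(z_0+1)$. It suffices to prove that $\E\det(1+K(U-T))\ne0$.

Write $U-T=\sum_XU_X$, where $U_X$ is the contribution of the paths with $S(\gamma)=X$. Here $X$ ranges over connected subsets of $\Lambda^+$, the set of cubes within distance $2$ of $\Lambda$. We have $U_X=\one_XU_X\one_X$, and $U_X$ depends only on the noise in $[0,1]\times X$. Put $\varepsilon_X=e^{\kappa\|U_X\|_1}-1$. Call a nonempty family $\mathcal X$ of such sets \emph{linked} if its intersection graph is connected, and write $Y(\mathcal X)$ for its union.

\begin{claim}\label{cl:small}
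If $g$ is small enough, then for every cube $c$,
\[
\sum_{\mathcal X\text{ linked},\ c\in Y(\mathcal X)}2^{|Y(\mathcal X)|}\;\E\prod_{X\in\mathcal X}\varepsilon_X\le1 .
\]
\end{claim}

\begin{proof}
Let $A_X$ and $A'_X$ be the operators formed from the first and second half-paths with $S(\gamma)=X$, and let $A^0_X$ be their common value when $\theta=0$. Then
\[
U_X=\sum_{X_1\cup X_2=X}\big(A_{X_1}A'_{X_2}-A^0_{X_1}A^0_{X_2}\big),
\]
and the sum has at most $3^{|X|}$ terms. Each half-bridge measure has mass at most $p_{1/2}(0)$. By Lemma \ref{lem:free}(1), the squared Hilbert--Schmidt norms of $A_X$, $A'_X$ and $A^0_X$ are therefore at most $C_M|X|e^{-M|X|}$, for every $M$. By Cauchy--Schwarz and $|e^{\mathrm i\theta}-1|\le|\theta|$, those of $A_X-A_X^0$ and $A'_X-A_X^0$ have mean at most $Cg|X|$. After adjusting constants, we get
\[
\varepsilon_X\le C_Me^{-M|X|}\quad\text{for every }M,\qquad\qquad\E\,\varepsilon_X\le C^{|X|}\sqrt g .
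\]

Let $p_X=(2\cdot3^de)^{|X|}$, so that $\sum_{X\ni c}1/p_X\le1$ for every cube $c$. Under this condition, Finner's inequality for functions of independent variables \cite{Fin} gives $\E\prod_{X\in\mathcal X}\varepsilon_X\le\prod_{X\in\mathcal X}(\E\,\varepsilon_X^{p_X})^{1/p_X}$. Fix a small $\eta>0$. The first bound above gives $(\E\,\varepsilon_X^{p_X})^{1/p_X}\le\eta^{2|X|}$ for all $X$ larger than some constant. The two bounds together give the same inequality for all smaller $X$ once $g$ is small enough. The sum in the claim is then at most
\[
\sum_{Y\ni c}(2\eta)^{|Y|}\prod_{X\subset Y}(1+\eta^{|X|})\le\sum_{Y\ni c}(2e\eta)^{|Y|}\le1,
\]
where $X$ and $Y$ range over nonempty connected regions and $\eta$ is small in terms of $d$.
\end{proof}

For $A\subset\Lambda^+$ define
\[
\Theta_A(\Sigma)=\E\det\Big(1+K\Big(\Sigma+\sum_{X\subset A}U_X\Big)\Big).
\]
Call a trace class operator $\Sigma$ \emph{admissible for $A$} if $\Sigma=\one_{A^c}\Sigma\one_{A^c}$ and $\|\Sigma\|\le1/\kappa$. We prove by induction on $|A|$ that, for all admissible $\Sigma$ and all $c\in A$,
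\begin{equation}\label{eq:ind}
\Theta_A(\Sigma)\ne0\qquad\text{and}\qquad|\Theta_{A\setminus\{c\}}(\Sigma)|\le2|\Theta_A(\Sigma)| .
\end{equation}
For $A=\emptyset$ the determinant is nonzero because $\|K\Sigma\|\le1/2$.

For the inductive step, expand $\Theta_A=\E\prod_{X\subset A}(1+\partial_{U_X})\Theta_\emptyset$ as a sum over families of sets $X$. In each family that covers $c$, separate the maximal linked subfamily $\mathcal X$ covering $c$. The remaining members form an arbitrary family in $A\setminus Y$, where $Y=Y(\mathcal X)$, and they depend on independent noise. Hence
\[
\Theta_A(\Sigma)-\Theta_{A\setminus\{c\}}(\Sigma)=\sum_{\mathcal X\text{ linked},\ c\in Y\subset A}\E\Big[\Big(\prod_{X\in\mathcal X}\partial_{U_X}\Big)\Theta_{A\setminus Y}(\Sigma)\Big].
\]
If $\Sigma'=\one_Y\Sigma'\one_Y$ is trace class with $\|\Sigma'\|\le1/\kappa$, then $\Sigma+\Sigma'$ is admissible for $A\setminus Y$, because the two operators act on orthogonal subspaces. By induction, Lemma \ref{lem:contract} applies to $\Sigma'\mapsto\Theta_{A\setminus Y}(\Sigma+\Sigma')$. Also by induction, $|\Theta_{A\setminus Y}(\Sigma)|\le2^{|Y|-1}|\Theta_{A\setminus\{c\}}(\Sigma)|$. Claim \ref{cl:small} now gives
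\[
|\Theta_A(\Sigma)-\Theta_{A\setminus\{c\}}(\Sigma)|\le\tfrac12|\Theta_{A\setminus\{c\}}(\Sigma)|,
\]
which proves \eqref{eq:ind}. Taking $A=\Lambda^+$ and $\Sigma=0$ proves the proposition.
\end{proof}

\end{document}
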